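\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vs}{\vec\sigma}

\title[The stable solution of the quark gap equation]{Uniqueness of the stable solution of the quark gap equation in rainbow truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The gap equation for the quark propagator in rainbow truncation is a system of nonlinear integral equations which, at strong coupling, is known numerically to have several solutions. We prove that exactly one of them is stable, up to a sign in the chiral limit, and that every solution with a positive mass term is stable. In particular, the positive solution which breaks chiral symmetry is unique. No bound on the coupling is needed. With an ultraviolet cutoff, the result holds in all covariant gauges and at nonzero temperature, and the usual iteration converges to the positive solution from any positive starting point. For asymptotically free interactions in Landau gauge, including the Maris--Tandy and Qin--Chang models, we remove the cutoff and obtain one stable solution for each current quark mass.
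\end{abstract}

\maketitle

\section{Introduction and main results}

In the continuum approach to quantum chromodynamics, the dynamical breaking of chiral symmetry is read off from the Dyson--Schwinger equation for the quark propagator, also called the gap equation; see \cite{RW} for an introduction. Its most widely used truncation keeps the quark-gluon vertex bare. This is the \emph{rainbow truncation}, which in Euclidean momentum space reads
\begin{equation}\label{eq:gap}
S(p)^{-1} = i\gamma\cdot p + m + \int_\Omega \sum_{a,b=1}^4 D_{ab}(p,q)\,\gamma_a S(q)\gamma_b \, d\nu(q).
\end{equation}
Here $\gamma_1,\dots,\gamma_4$ are selfadjoint Dirac matrices, $m\ge0$ is the bare mass, $(\Omega,\nu)$ is the space of momenta, and the positive semidefinite real matrix $D(p,q)$ is the effective gluon propagator, with all constants absorbed. One looks for solutions of the form
$$S(p)^{-1} = B(p) + i\gamma\cdot V(p),\qquad B(p)\in\R,\quad V(p)\in\R^4,$$
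where $V(p)=A(p^2)p$ in the rotation invariant case. For $m=0$, one speaks of a \emph{Wigner solution} if $B=0$ and of a \emph{positive Nambu solution} if $B>0$. The latter breaks chiral symmetry and is the input for calculations of meson and baryon properties such as \cite{MT,QC}.

Equation \eqref{eq:gap} does not determine $S$. For realistic interactions one finds numerically solutions for which $B$ changes sign and, in some range of couplings, two different Wigner solutions \cite{CLBRW,Wang}. This raises the question which of them is to be used. Wang, Qin, Liu, Chang, Roberts and Schmidt \cite{Wang} charted the solutions of several models by homotopy continuation. They concluded that for nonzero quark mass a single solution, the positive one, is free of tachyonic mesons. To our knowledge this has remained a numerical observation, and even the uniqueness of the positive Nambu solution has not been proved for the coupled equations.

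The rigorous literature that we know of is of two kinds. If the gauge and the interaction are chosen so that $A=1$, one is left with a scalar equation, which was studied by Maskawa and Nakajima \cite{MN} and later by Watanabe \cite{Wat}. For the coupled equations, A.~Roberts \cite{AR} recently used fixed point theorems on cones to obtain the existence of positive solutions with decreasing mass function for a class of models. The difficulty of the coupled system is that it has no evident monotonicity, since the kernel of the equation for $A$ can have either sign.

Our aim is to answer the uniqueness question in rainbow truncation. We write
$$w=(B,V)\in\R^5,\qquad \sigma=(\sigma_0,\vs)=\frac{w}{|w|^2},\qquad \kappa=\tr D,$$
so that $S=\sigma_0-i\gamma\cdot\vs$, and we denote by $K$ the integral operator with kernel $\kappa$. A \emph{solution} is a measurable function $w$, nonzero almost everywhere, such that for almost every $p$ the integral in \eqref{eq:gap} converges absolutely and the equation holds.

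\begin{definition}
A solution $w$ is \emph{stable} if the operator $\varphi\mapsto|\sigma|\,K(|\sigma|\varphi)$ has norm at most $1$ on $L^2(\nu)$.
\end{definition}

This operator is the ladder Bethe--Salpeter kernel in the pion channel at zero total momentum, and spectrum above $1$ is the usual signature of a tachyon. We shall see in Corollary \ref{cor:ladder} that the condition controls all other channels as well.

We begin with a cutoff. Let $\Omega\subset\R^4$ be compact and different from $\{0\}$, let $\nu$ be a finite Borel measure with support $\Omega$, and let $D(p,q)=D(q,p)$ be measurable. We assume:
\begin{itemize}
\item[(A1)] The map $p\mapsto D(p,\cdot)$ is continuous from $\Omega$ to $L^1(\nu)$.
\item[(A2)] There is $c>0$ such that, for every $p$, we have $\kappa(p,q)\ge c$ and $\operatorname{rank}D(p,q)\ge2$ for almost every $q$.
\item[(A3)] For $q\in\Omega$ and $0\ne e\in\R^4$, the set $\{p: D(p,q)e\neq0\}$ has positive measure.
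\end{itemize}
The standard example is a closed ball with Lebesgue measure and
\begin{equation}\label{eq:covariant}
D(p,q)=G(k)\Big(\1-(1-\xi)\frac{kk^T}{|k|^2}\Big),\qquad k=p-q,
\end{equation}
where $\xi\ge0$ is the gauge parameter and $G$ is even, locally integrable, and bounded away from $0$ on bounded sets. This includes quenched electrodynamics, $G(k)=\mathrm{const}/|k|^2$. For continuous $G$ we may also let $\Omega$ consist of finitely many three-dimensional balls placed at the Matsubara frequencies, which describes nonzero temperature.

\begin{theorem}\label{thm:cutoff}
Assume \textup{(A1)--(A3)} and let $m\geq0$.
\begin{enumerate}
\item There is exactly one stable solution $w_*=(B_*,V_*)$ with $B_*\ge0$. If $m>0$, then $B_*\ge m$ and there is no other stable solution. If $m=0$, then either $B_*=0$ or $\inf B_*>0$, and the only stable solutions are $(\pm B_*,V_*)$.
\item Every solution with $B>0$ is stable. In particular, there is at most one positive Nambu solution, and it exists if and only if no Wigner solution is stable.
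\item If $D$ is replaced by $gD$, then $w_*\in L^2(\nu)$ depends continuously on $(m,g)\in[0,\infty)\times(0,\infty)$. For $m=0$ and all sufficiently large $g$, we have $\inf B_*>0$.
\end{enumerate}
\end{theorem}

In practice \eqref{eq:gap} is solved by inserting a guess on the right hand side and repeating. Our second result justifies this procedure. Let $T$ denote the resulting map on functions $w$.

\begin{theorem}\label{thm:iteration}
Assume \textup{(A1)--(A3)}, and suppose that $m>0$ or that the positive Nambu solution exists. Then $T^nw\to w_*$ uniformly for every continuous $w=(B,V)$ with $B>0$.
\end{theorem}

Both theorems are proved in Section \ref{sec:cutoff}. The integral in \eqref{eq:gap} is a completely positive map of $S$, so \eqref{eq:gap} is a Dyson equation in the sense of operator-valued free probability. For $m>0$ and with a cutoff, existence and uniqueness of the positive solution and convergence of the iteration can therefore also be deduced from the theorem of Helton, Rashid Far and Speicher \cite{HRS}. That theorem rests on a strict contraction which is lost at $m=0$, and it does not see solutions whose real part fails to be strictly positive. Without a cutoff the bare mass vanishes for every quark, so it does not apply at all.

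We turn to this last case. Let $\nu$ be Lebesgue measure and let $D$ be given by \eqref{eq:covariant} with $\xi=0$ and a radial $G$. We write $\kappa=\kappa(|k|)=3G(k)$ and assume:
\begin{itemize}
\item[(AF)] The function $\kappa:[0,\infty)\to(0,\infty)$ is continuous, and there is $\beta>0$ such that $\alpha(r)=r^2\kappa(r)$ is $C^1$ for large $r$ and satisfies
$$\alpha(r)=\frac{\beta}{2\pi^2\log r}+O\Big(\frac1{\log^2r}\Big),\qquad \alpha'(r)=O\Big(\frac1{r\log^2r}\Big).$$
\end{itemize}
This is the one-loop behavior of QCD, with $\beta$ the mass anomalous dimension $\gamma_m$. Nothing is required in the infrared beyond continuity and positivity. The Maris--Tandy and Qin--Chang interactions \cite{MT,QC} satisfy (AF) for all positive values of their parameters: in the notation of \cite[Eqs.~(6) and (8)]{QC} we have $\kappa(r)=4(2\pi)^{-4}\mathcal G(r^2)$. With the multiplicatively renormalizable convention of \cite{QC}, the constant $Z_2$ is removed by rescaling $S$.

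For an \emph{invariant} function $w(p)=(B(x),v(x)p/x)$, where $x=|p|$, integration over the angles turns \eqref{eq:gap} on the ball of radius $\Lambda$ into
\begin{equation}\label{eq:radial}
\begin{aligned}
B(x)&=m+\int_0^\Lambda K(x,y)\,\frac{B(y)}{B(y)^2+v(y)^2}\,y^3dy,\\
v(x)&=x+\int_0^\Lambda L(x,y)\,\frac{v(y)}{B(y)^2+v(y)^2}\,y^3dy,
\end{aligned}
\end{equation}
with kernels given in \eqref{eq:KL}. The \emph{equation without cutoff} is \eqref{eq:radial} with $\Lambda=\infty$ and $m=0$, where the radial integrals are required to converge absolutely. Stability then refers to $L^2(\R^4)$. As in \cite[Eq.~(4)]{Wang}, a solution is said to have \emph{current mass} $\hat m\in\R$ if $B(x)(\log x)^\beta\to\hat m$ as $x\to\infty$.

\begin{theorem}\label{thm:continuum}
Assume \textup{(AF)} and consider the equation without cutoff.
\begin{enumerate}
\item For every $\hat m>0$ there is exactly one stable solution $w_{\hat m}$ with current mass $\hat m$, and it has $B>0$. For $\hat m=0$ there is exactly one, $w_0$, up to the sign of $B$; we choose $B\ge0$. Then $B(x)=O(x^{-3/2})$, and either $B>0$ or $B=0$.
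\item Every solution with $B>0$ is equal to $w_{\hat m}$ for some $\hat m\ge0$.
\item If $\Lambda\to\infty$ and $m\ge0$ varies so that $m(\log\Lambda)^\beta\to\hat m$, then the solutions $w_*$ of Theorem \ref{thm:cutoff} converge to $w_{\hat m}$ locally uniformly. The map $\hat m\mapsto w_{\hat m}$ is continuous on $[0,\infty)$ for locally uniform convergence.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:continuum}. The two possible types of ultraviolet behavior are familiar from the physics literature; see, e.g., \cite{Hig}. The point of the theorem is that the current mass determines the stable solution at all momenta, however strong the interaction is in the infrared.

Finally, for a total momentum $P\in\R^4$ and $q_\pm=q\pm P/2$, consider the ladder kernel
$$(\cK_P\Gamma)(p)=-\int_{\R^4}\sum_{a,b}D_{ab}(p,q)\,\gamma_aS(q_+)\Gamma(q)S(q_-)\gamma_b\,dq.$$
It acts on matrix-valued functions, with squared norm $\int\|\Gamma(q)\|_{\mathrm{HS}}^2\,|\sigma(q_+)|\,|\sigma(q_-)|\,dq$.

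\begin{corollary}\label{cor:ladder}
Assume \textup{(AF)} and let $\hat m\ge0$. For the solution $w_{\hat m}$ we have $\|\cK_P\|\le1$ for all $P\in\R^4$, and if $P\neq0$ then $\cK_P$ has no eigenvalue of modulus $1$. For every other solution with current mass $\hat m$, apart from the one obtained by $B\mapsto-B$ when $\hat m=0$, we have $\|\cK_0\|>1$.
\end{corollary}

Thus $w_{\hat m}$ has no bound state of spacelike momentum in any channel. This proves the conclusion of \cite{Wang} for the rainbow truncation, with stability expressed through the ladder kernel. We make no claim about dressed vertices, real chemical potential, or timelike momenta.

Several ideas in the proofs come from elsewhere. The norm bound for $|\sigma|K|\sigma|$ and the resulting $L^2$ bound for $\sigma$ follow the treatment of the quadratic vector equation by Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK}. The hyperbolic distance is used as in the study of Green functions on trees \cite{KLW}. The domination of all channels by the pion is in the spirit of Weingarten's inequalities \cite{Wein}. What replaces the missing contraction at $m=0$ is an analysis of the case of equality, Proposition \ref{prop:rigidity}.

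In Section \ref{sec:prelim} we write the equation in components. Section \ref{sec:stable} contains the facts about stable solutions that hold with or without a cutoff. Section \ref{sec:cutoff} treats the equation with a cutoff, and Section \ref{sec:continuum} removes it. The angular integrals are estimated in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The equation in components}

The Dirac matrices satisfy $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. Hence, for $e\in\R^4$,
$$\sum_{a,b}D_{ab}\gamma_a\gamma_b=\kappa,\qquad \sum_{a,b}D_{ab}\gamma_a(\gamma\cdot e)\gamma_b=\gamma\cdot(2D-\kappa)e.$$
We put $M=\1-2D/\kappa$ and let $R=1\oplus M$ act on $\R\oplus\R^4$. Then \eqref{eq:gap} becomes
\begin{equation}\label{eq:components}
w(p)=(m,p)+(Q\sigma)(p),\qquad (Q\sigma)(p):=\int_\Omega\kappa(p,q)R(p,q)\sigma(q)\,d\nu(q).
\end{equation}
The right hand side of the equation defines $Tw$. Its first component is
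\begin{equation}\label{eq:B}
B=m+K(|\sigma|^2B).
\end{equation}
No solution has $V=0$ almost everywhere, since then $\vs=0$ and \eqref{eq:components} gives $V(p)=p$.

The eigenvalues of $M$ lie in $[-1,1]$. If $D$ has rank at least $2$, then $-1$ is not one of them. Consequently, for $z=(z_0,\vec z)\in\R^5$,
\begin{equation}\label{eq:R}
|Rz|\le|z|,\qquad\text{with equality if and only if } D\vec z=0.
\end{equation}
We also use the elementary identity for the inversion in the unit sphere,
\begin{equation}\label{eq:inversion}
|\sigma_1-\sigma_2|=|\sigma_1|\,|\sigma_2|\,|w_1-w_2|,\qquad \sigma_j=w_j/|w_j|^2.
\end{equation}

\subsection{Compactness}\label{subsec:compact}

Assume (A1). Since $\kappa R$ depends linearly on $D$, the operator $Q$ maps bounded subsets of $L^\infty$ to bounded equicontinuous families. Moreover, the functions $\kappa(p,\cdot)$ form a compact, hence uniformly integrable, subset of $L^1$. By the Schur test, $K$ and $Q$ are bounded on $L^2$, and deleting the part of the kernel where $\kappa>N$ changes them by an operator whose norm tends to $0$ as $N\to\infty$. What remains is a Hilbert--Schmidt operator. Thus $K$ and $Q$ are compact on $L^2$.

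\section{Stable solutions}\label{sec:stable}

In this section we assume either (A1)--(A3), or (AF) with $\Omega=\R^4$. In the second case $\kappa>0$, $D$ has rank $3$, and (A3) holds as well. For a function $s>0$ we write $F_s\varphi=sK(s\varphi)$. Since $F_s$ has a nonnegative symmetric kernel, $\|F_s\|\le1$ holds if and only if
\begin{equation}\label{eq:form}
\iint\kappa(p,q)\,s(p)\varphi(p)\,s(q)\varphi(q)\,d\nu(p)\,d\nu(q)\le\int\varphi^2\,d\nu\qquad\text{for all }\varphi\ge0.
\end{equation}
Stability means that this holds for $s=|\sigma|$.

\subsection{Stability and the sign of $B$}

\begin{lemma}\label{lem:sign}
Let $w$ be a solution and let $B_\pm$ be the positive and negative parts of $B$.
\begin{enumerate}
\item If $B>0$, then $w$ is stable.
\item If $w$ is stable, $\nu(E)<\infty$ and $\kappa\ge c_E>0$ on $E\times E$, then $\int_E|\sigma|^2d\nu\le1/c_E$.
\item If $w$ is stable and $|\sigma|B_-\in L^2$, then $B_-=0$, or else $m=0$ and $B_+=0$.
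\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $h=|\sigma|^2B$, so that $Kh\le B$ by \eqref{eq:B}. We have
$$2\,|\sigma(p)|\varphi(p)\,|\sigma(q)|\varphi(q)\le\frac{\varphi(p)^2}{B(p)}\,h(q)+\frac{\varphi(q)^2}{B(q)}\,h(p),$$
and integration against $\kappa$ gives \eqref{eq:form}.

(ii) Let $\varphi=|\sigma|$ on $E\cap\{|\sigma|\le N\}$ and $\varphi=0$ elsewhere. Then \eqref{eq:form} gives $c_E\|\varphi\|^4\le\|\varphi\|^2$. Now let $N\to\infty$.

(iii) On $\{B<0\}$, equation \eqref{eq:B} reads $B_-+m+K(|\sigma|^2B_+)=K(|\sigma|^2B_-)$. We multiply by $|\sigma|^2B_-$ and integrate. With $\varphi=|\sigma|B_-$ this gives
$$\|\varphi\|^2+\int|\sigma|^2B_-\big(m+K(|\sigma|^2B_+)\big)\,d\nu=\langle\varphi,F_{|\sigma|}\varphi\rangle\le\|\varphi\|^2.$$
So the integral vanishes, and the claim follows because $\kappa>0$.
\end{proof}

\subsection{Comparison of two stable solutions}

\begin{lemma}\label{lem:mixed}
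Let $s_1,s_2>0$ satisfy \eqref{eq:form} and put $u=s_1s_2$. Then $\|F_{\sqrt u}\|\le1$. If moreover $f\ge0$ satisfies
$$f\le K(uf)\qquad\text{and}\qquad 0<\int uf^2\,d\nu<\infty,$$
then $f=K(uf)>0$ almost everywhere and $s_1/s_2$ is constant.
\end{lemma}

\begin{proof}
For $\varphi\ge0$, the Cauchy--Schwarz inequality with respect to the measure $\kappa(p,q)\varphi(p)\varphi(q)\,d\nu(p)\,d\nu(q)$ gives
\begin{equation}\label{eq:CS}
\langle\varphi,F_{\sqrt u}\,\varphi\rangle\le\langle\varphi,F_{s_1}\varphi\rangle^{1/2}\langle\varphi,F_{s_2}\varphi\rangle^{1/2}\le\|\varphi\|^2.
\end{equation}
Now let $\varphi=\sqrt u f$. Then $0\le\varphi\le F_{\sqrt u}\,\varphi$ and $\|F_{\sqrt u}\,\varphi\|\le\|\varphi\|$, so that $\varphi=F_{\sqrt u}\,\varphi$. This function is positive almost everywhere because $\kappa>0$. Equality therefore holds in \eqref{eq:CS}, which forces $s_1(p)s_1(q)$ to be a constant multiple of $s_2(p)s_2(q)$ almost everywhere.
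\end{proof}

The following observation will be used twice. If $w_1,w_2$ have $B_1,B_2\ge0$, then at any point
\begin{equation}\label{eq:obs}
V_1=V_2,\quad\vs_1=\vs_2,\quad w_1\neq w_2\qquad\Longrightarrow\qquad V_1=0.
\end{equation}
Indeed, $B_1\ne B_2$ implies $|w_1|\neq|w_2|$, while $V_1/|w_1|^2=V_1/|w_2|^2$.

\begin{proposition}\label{prop:rigidity}
Let $w_1,w_2$ be stable solutions with $B_1,B_2\ge0$. Put $f=|w_1-w_2|$ and $u=|\sigma_1||\sigma_2|$. Suppose that $w_1-w_2=Q(\sigma_1-\sigma_2)$, with an absolutely convergent integral, and that $\int uf^2\,d\nu<\infty$. Then $w_1=w_2$.
\end{proposition}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:inversion},
\begin{equation}\label{eq:chain}
f(p)\le\int\kappa(p,q)\,\big|R(p,q)(\sigma_1-\sigma_2)(q)\big|\,d\nu(q)\le K(|\sigma_1-\sigma_2|)(p)=K(uf)(p).
\end{equation}
Suppose that $f\neq0$. By Lemma \ref{lem:mixed}, $f>0$ almost everywhere and \eqref{eq:chain} is an equality for almost every $p$. By \eqref{eq:R}, we then have $D(p,q)(\vs_1-\vs_2)(q)=0$ for almost all $(p,q)$. Fubini's theorem and (A3) give $\vs_1=\vs_2$, and the equation for $w_1-w_2$ gives $V_1=V_2$. Now \eqref{eq:obs} shows that $V_1=0$ almost everywhere, which is impossible for a solution.
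\end{proof}

\section{The gap equation with a cutoff}\label{sec:cutoff}

Throughout this section we assume (A1)--(A3). In the next lemma we allow an arbitrary source $a\in L^2$ in place of $(m,p)$, with the same definition of stability.

\begin{lemma}\label{lem:limit}
Let $w_n$ be stable solutions of $w_n=a_n+Q\sigma_n$, where $a_n\to a$ in $L^2$. Then a subsequence converges in $L^2$ to a stable solution of $w=a+Q\sigma$.
\end{lemma}

\begin{proof}
The proof of Lemma \ref{lem:sign} (ii) uses only \eqref{eq:form}, so $\|\sigma_n\|^2\le1/c$. We pass to a subsequence along which $\sigma_n$ converges weakly to some $\sigma_\infty$. Since $Q$ is compact, $w_n\to w:=a+Q\sigma_\infty$ in $L^2$, and we may assume convergence almost everywhere. By Fatou's lemma, $\int|w|^{-2}d\nu\le1/c$. Hence $w\neq0$ and $\sigma_n\to\sigma=w/|w|^2$ almost everywhere, so that $\sigma_\infty=\sigma$. Inequality \eqref{eq:form} passes to the limit by Fatou's lemma.
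\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Suppose first that $m>0$. If $B\ge m$, then $|\sigma|\le1/m$. Thus, for large $N$, the map $T$ sends the closed convex set
$$\{w\in C(\Omega;\R^5): B\ge m,\ |w|\le N\}$$
continuously into a relatively compact subset of itself; see Section \ref{subsec:compact}. Schauder's theorem provides a solution, which is stable by Lemma \ref{lem:sign} (i). Letting $m\downarrow0$ in Lemma \ref{lem:limit}, we obtain a stable solution with $B\ge0$ for $m=0$.

If $w_1,w_2$ are stable solutions with the same $m$ and with $B_1,B_2\ge0$, then $\sigma_1,\sigma_2\in L^2$ by Lemma \ref{lem:sign} (ii). In the notation of Proposition \ref{prop:rigidity},
$$\int uf^2\,d\nu=\int|\sigma_1-\sigma_2|\,f\,d\nu\le\big\langle|\sigma_1-\sigma_2|,K|\sigma_1-\sigma_2|\big\rangle<\infty.$$
Hence $w_1=w_2$. Since $|\sigma|B_-\le1$, Lemma \ref{lem:sign} (iii) applies to every stable solution. For $m=0$, the map $(B,V)\mapsto(-B,V)$ preserves solutions and stability. Finally, \eqref{eq:B} gives $B_*\ge m+c\int|\sigma_*|^2B_*\,d\nu$. This proves (i), and (ii) follows from Lemma \ref{lem:sign} (i).

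For (iii), observe that $w$ is a stable solution for the kernel $gD$ if and only if $w/\sqrt g$ is a stable solution for the kernel $D$ with source $(m,p)/\sqrt g$. Continuity therefore follows from Lemma \ref{lem:limit} and uniqueness. Suppose that $m=0$ and that $B_*=0$ along a sequence $g\to\infty$. Then Lemma \ref{lem:limit} yields a stable solution of $w=Q\sigma$ with $B=0$. It satisfies $V\cdot\vs=1$, and so, by \eqref{eq:form} with $\varphi=1$,
$$\nu(\Omega)=\int V\cdot\vs\,d\nu\le\iint|\sigma(p)|\,\kappa(p,q)\,|R(p,q)\sigma(q)|\,d\nu(p)\,d\nu(q)\le\langle|\sigma|,K|\sigma|\rangle\le\nu(\Omega).$$
Equality and (A3) force $\vs=0$, contradicting $V\cdot\vs=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iteration}]
Since $\inf B_*>0$, the function $\sigma_*$ is bounded and $w_*$ has a continuous version. The set $\mathcal X$ of continuous functions with $B>0$ is mapped into itself by $T$, continuously for the uniform norm. For $w\in\mathcal X$ we put
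$$\rho_w=\frac{|w-w_*|}{\sqrt{BB_*}},\qquad d(w)=\max_\Omega\rho_w.$$
By \eqref{eq:inversion}, $|\sigma-\sigma_*|=\rho_w\sqrt{\sigma_0\sigma_{*,0}}$. If $\tilde B$ is the first component of $Tw$, then for every $p$
\begin{equation}\label{eq:nonexp}
\begin{aligned}
|Tw-w_*|(p)&\le\int\kappa(p,q)\,|R(p,q)(\sigma-\sigma_*)(q)|\,d\nu(q)\le K\big(\rho_w\sqrt{\sigma_0\sigma_{*,0}}\big)(p)\\
&\le d(w)\sqrt{K\sigma_0(p)\,K\sigma_{*,0}(p)}\le d(w)\sqrt{\tilde B(p)B_*(p)}.
\end{aligned}
\end{equation}
Thus $d(T^nw)$ decreases to some $r\ge0$. A bound on $d$ bounds $|w|$ from above and $B$ from below. Hence the orbit is equicontinuous and has a uniform limit point $w'\in\mathcal X$, and the functions $w_j=T^jw'$ satisfy $d(w_j)=r$ for all $j\geq0$.

Suppose that $r>0$. At a point where $\rho_{w_{j+1}}=r$, all inequalities in \eqref{eq:nonexp} for $w_j$ are equalities. This forces $\rho_{w_j}=r$ almost everywhere, and then everywhere by continuity. As this holds for all $j$, we have equality in \eqref{eq:nonexp} for every $j$ and every $p$. By \eqref{eq:R} and (A3), $\vs_j=\vs_*$ for all $j$, and therefore $V_1=V_*$. Since $\rho_{w_1}=r>0$, \eqref{eq:obs} gives $V_*=0$, which is impossible. Hence $r=0$, and $T^nw\to w_*$ uniformly.
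\end{proof}

\section{Removal of the cutoff}\label{sec:continuum}

We now assume (AF). With $k=xe_1-y\omega$ and $d\omega$ the surface measure on $S^3$, the kernels in \eqref{eq:radial} are
\begin{equation}\label{eq:KL}
K(x,y)=\int_{S^3}\kappa(|k|)\,d\omega,\qquad L(x,y)=\int_{S^3}\kappa(|k|)\;e_1\cdot M\omega\,d\omega,
\end{equation}
where $M=\frac13(\1+2kk^T/|k|^2)$. They are bounded, continuous in $x$ for $y>0$, and satisfy $|L|\le K$. We write $\bar x=\max(x,e)$ and $\ell(x)=\log\bar x$. The following estimates are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:kernels}
Let $X=\max(\bar x,\bar y)$. Then $X^2\ell(X)K(x,y)$ is bounded above and below by positive constants, and
$$K(x,y)=\frac{\beta}{X^2\ell(X)}\Big(1+O\Big(\frac1{\ell(X)}\Big)\Big),\qquad |L(x,y)|\le C\,\frac{\min(\bar x,\bar y)}{X^3\ell(X)^2}.$$
\end{lemma}

In this section, a solution is a solution of \eqref{eq:radial} with either $\Lambda<\infty$ and $m\ge0$, or $\Lambda=\infty$ and $m=0$. For $\Lambda<\infty$, the solution $w_*$ of Theorem \ref{thm:cutoff} is invariant because it is unique, so it is of this kind. Unless stated otherwise, constants depend only on $\kappa$.

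By Lemma \ref{lem:kernels}, $K(x,y)\le CK(0,y)$, and conversely $K(0,y)\le C_xK(x,y)$ with a constant depending on $x$. The integral for $B$ converges absolutely at some $x$. Hence it does so at all $x$, and $B$ is bounded for each individual solution.

\subsection{The vector part}

\begin{lemma}\label{lem:vector}
Every stable solution satisfies, for $x\le r\le\Lambda$,
\begin{gather}
\int_0^r|\sigma|^2y^3dy\le C\bar r^{\,2}\ell(r),\qquad\int_r^\Lambda|L(x,y)|\,|\sigma|\,y^3dy\le C\bar x\,\ell(r)^{-1/2},\label{eq:apriori}\\
|v(x)-x|\le C\bar x\,\ell(x)^{-1/2}.\label{eq:v}
\end{gather}
\end{lemma}

\begin{proof}
On $[0,2r]$ we have $\kappa\ge C^{-1}\bar r^{-2}\ell(r)^{-1}$, so the first bound is Lemma \ref{lem:sign} (ii). It implies $\int_0^r|\sigma|y^3dy\le C\bar r^{\,3}\ell(r)^{1/2}$. By Lemma \ref{lem:kernels}, the range $y\le\bar r$ contributes at most $C\bar x\,\ell(r)^{-3/2}$ to the second integral in \eqref{eq:apriori}, and the range $2^j\bar r\le y\le2^{j+1}\bar r$ contributes at most $C\bar x\,\ell(2^j\bar r)^{-3/2}$. Summation over $j\ge0$ gives the second bound. Likewise, $\int_0^x|L||\sigma|y^3dy\le C\bar x\,\ell(x)^{-3/2}$, and \eqref{eq:v} follows.
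\end{proof}

By \eqref{eq:v}, there are constants $C_0$ and $x_0>e$ such that, with $\theta_\pm=1\pm C_0\ell^{-1/2}$, every stable solution satisfies
\begin{equation}\label{eq:theta}
x^2|\sigma(x)|^2\le\theta_+(x)\quad\text{for }x\ge x_0,\qquad x^2|\sigma(x)|^2\ge\theta_-(x)\quad\text{for }x\ge x_1.
\end{equation}
Here $x_1\ge x_0$ depends in addition on an upper bound for $\sup|B|$. We enlarge $x_0$ so that $0\le\theta_-\le\theta_+\le2$ on $[x_0,\infty)$.

\subsection{A comparison principle}

We shall compare $B$ with the functions
$$h_\pm=\ell^{-\beta}\big(1\pm\ell^{-1/4}\big).$$
Let $\vartheta=\beta/(\beta+\frac14)\in(0,1)$. Lemma \ref{lem:kernels} and the substitution $t=\log y$ give, uniformly for $x\le s$ and $s\ge x_0$,
\begin{equation}\label{eq:tail}
\int_s^\infty K(x,y)\,\theta_\pm h_\pm\,y\,dy=\ell(s)^{-\beta}\Big(1\pm\vartheta\,\ell(s)^{-1/4}+O\big(\ell(s)^{-1/2}\big)\Big).
\end{equation}

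\begin{lemma}\label{lem:comparison}
If $x_0$ is large enough, the following holds for all $x_0\le a<s<\infty$, all $\mu,b\ge0$, and all bounded measurable $f$ on $[a,s]$. Put $(T_\pm f)(x)=\int_a^sK(x,y)\,\theta_\pm f\,y\,dy$.
\begin{enumerate}
\item If $f\le\mu+bx^{-3/2}+T_+f$, then $f\le\mu\,\ell(s)^\beta h_++2bx^{-3/2}$.
\item If $f\ge\mu+T_-f$, then $f\ge\mu\,\ell(s)^\beta h_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kernels}, $T_\pm x^{-3/2}\le C\ell(x)^{-1}x^{-3/2}\le\frac12x^{-3/2}$. Thus $T_\pm$ has norm at most $\frac12$ in the supremum norm with weight $x^{3/2}$, and $(1-T_\pm)^{-1}=\sum_nT_\pm^n$ preserves positivity. It therefore suffices to show that
$$(1-T_+)h_+\ge\ell(s)^{-\beta}\ge(1-T_-)h_-\qquad\text{on }[a,s].$$
We split $\int_a^s=\int_a^x+\int_x^\infty-\int_s^\infty$. The first integral is nonnegative and $O(\ell(x)^{-\beta-1})$. We apply \eqref{eq:tail} to the other two. As $\vartheta<1$, for large $x_0$ the sum of the first two integrals is at most $h_+(x)$ for the upper sign and at least $h_-(x)$ for the lower sign. As $\vartheta>0$, the third integral is at least $\ell(s)^{-\beta}$ for the upper sign and at most $\ell(s)^{-\beta}$ for the lower sign.
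\end{proof}

From now on $x_0$ is fixed. For $\Lambda<\infty$ we assume $\Lambda>x_0$ and write $\hat m=m\,\ell(\Lambda)^\beta$.

\begin{lemma}\label{lem:scalar}
Let $w$ be a stable solution with $B\ge0$. If $\Lambda=\infty$, then $w$ has a current mass $\hat m\geq0$. For every $\Lambda$ we have $\sup B\le C(1+\hat m)$ and
\begin{equation}\label{eq:twosided}
B\le\hat m\,h_++Cx^{-3/2}\quad\text{for }x\ge x_0,\qquad B\ge\hat m\,h_-\quad\text{for }x\ge x_1.
\end{equation}
In particular, $x_1$ can be chosen uniformly for bounded $\hat m$.
\end{lemma}

\begin{proof}
Since $B|\sigma|^2\le|\sigma|$, by \eqref{eq:apriori} the range $y\le x_0$ contributes between $0$ and $Cx^{-3/2}$ to $B(x)$ for $x\ge x_0$. If $\Lambda<\infty$, then \eqref{eq:twosided} follows from \eqref{eq:theta} and Lemma \ref{lem:comparison} with $s=\Lambda$ and $\mu=m$.

Let $\Lambda=\infty$ and take $s>x_1$. By Lemma \ref{lem:kernels}, for $x\le s$ the range $y\ge s$ contributes $\mu_s(1+O(1/\ell(s)))$ to $B(x)$, where
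$$\mu_s=\beta\int_s^\infty B|\sigma|^2\,\frac{y\,dy}{\ell(y)}.$$
Lemma \ref{lem:comparison} therefore gives the two inequalities in \eqref{eq:twosided} for $x\le s$, with $\hat m$ replaced by $\mu_s\ell(s)^\beta(1+O(1/\ell(s)))$. The lower bound at $x=x_1$ shows that $\mu_s\ell(s)^\beta$ stays bounded as $s\to\infty$. Any limit point $\hat m$ then satisfies \eqref{eq:twosided}, and is thus the current mass.

In both cases we insert the upper bound into \eqref{eq:radial}. Using $K(x,y)\le CK(0,y)$, \eqref{eq:apriori} and \eqref{eq:tail}, we obtain $\sup B\le C(1+\hat m)$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $w_1,w_2$ be stable solutions without cutoff and put $u=|\sigma_1||\sigma_2|$. If $f\ge0$ is bounded, $f=o(\ell^{-\beta})$ at infinity, and $f(x)\le\int_0^\infty K(x,y)\,uf\,y^3dy$, then $f=O(x^{-3/2})$ and $\int_0^\infty uf^2y^3dy<\infty$.
\end{lemma}

\begin{proof}
For $x_0\le x\le s$, the range $y\le x_0$ contributes at most $bx^{-3/2}$, with $b$ independent of $s$, by \eqref{eq:apriori}. The range $y\ge s$ contributes $o(\ell(s)^{-\beta})$, uniformly in $x$, by \eqref{eq:theta} and \eqref{eq:tail}. We apply Lemma \ref{lem:comparison} (i) and let $s\to\infty$ to get $f\le2bx^{-3/2}$. The integral is finite because $uy^3$ is locally integrable and $uf^2y^3=O(y^{-2})$.
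\end{proof}

\subsection{Uniqueness and existence}

\begin{proposition}\label{prop:unique}
Two stable solutions without cutoff which have $B\ge0$ and the same current mass coincide.
\end{proposition}

\begin{proof}
Let $f=|w_1-w_2|$, $u=|\sigma_1||\sigma_2|$ and $g=|v_1-v_2|$. By assumption, $|B_1-B_2|=o(\ell^{-\beta})$. We claim that $g=O(\ell^{-\beta-2})$.

For $x_2\ge x_0$, consider the operator $(U\varphi)(x)=2\int_{x_2}^\infty|L(x,y)|\,\varphi(y)\,y\,dy$ on functions on $[x_2,\infty)$. By Lemma \ref{lem:kernels},
$$Ux\le C\ell^{-1}x,\qquad U\ell^{-\beta}\le C\ell^{-\beta-2},\qquad U\ell^{-\beta-2}\le C\ell^{-\beta-4},$$
with $C$ independent of $x_2$. We fix $x_2$ so large that $Ux\le\frac12x$ and $U\ell^{-\beta-2}\le\frac12\ell^{-\beta-2}$. For $y\ge x_2$ we have
$$|\sigma_1-\sigma_2|=uf\le2y^{-2}\big(|B_1-B_2|+g\big),$$
and the range $y\le x_2$ contributes $O(x^{-3})$ to the integrals for $v_1$ and $v_2$. Hence $g\le C'\ell^{-\beta-2}+Ug$ on $[x_2,\infty)$, where $C'$ may depend on the solutions. Since $g\le Cx$ by \eqref{eq:v}, iteration gives $g\le2C'\ell^{-\beta-2}+2^{-n}Cx$ for every $n$. This proves the claim.

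Thus $f$ is bounded and $f=o(\ell^{-\beta})$. Subtracting the two equations and using $|L|\le K$, we get $f(x)\le\int_0^\infty K(x,y)\,uf\,y^3dy$. By Lemma \ref{lem:decay}, $f=O(x^{-3/2})$ and $\int uf^2y^3dy<\infty$. In particular, the four-dimensional integral $Q(\sigma_1-\sigma_2)$ converges absolutely, and integration over the angles shows that it equals $w_1-w_2$. Proposition \ref{prop:rigidity} gives $w_1=w_2$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $w_n$ be stable solutions with $B_n\ge0$, where $\Lambda_n\le\infty$ tends to infinity and $\hat m_n\to\hat m\in[0,\infty)$. Then $w_n$ converges locally uniformly to a stable solution without cutoff which has $B\ge0$ and current mass $\hat m$.
\end{proposition}

\begin{proof}
Fix $r_0$ and let $r\ge\max(r_0,x_0)$. For $x\le r_0$, the range $y\ge r$ contributes $O(\ell(r)^{-\beta})$ to $B_n(x)$, by \eqref{eq:theta}, \eqref{eq:tail} and \eqref{eq:twosided}. It contributes $O(\bar r_0\,\ell(r)^{-1/2})$ to $v_n(x)$ by \eqref{eq:apriori}. Both bounds are uniform in $n$. The functions $\sigma_n$ are bounded in $L^2([0,r],y^3dy)$, and $x\mapsto K(x,\cdot),L(x,\cdot)$ are continuous with values in this space. So the functions $(B_n,v_n)$ are bounded and equicontinuous on $[0,r_0]$, and a subsequence converges locally uniformly to some $(B,v)$.

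As in Lemma \ref{lem:limit}, the limit is nonzero almost everywhere, and the components of $\sigma_n$ converge almost everywhere and weakly in $L^2([0,r],y^3dy)$. The bare masses tend to $0$. By the uniform tail bounds, the limit solves the equation without cutoff. It is stable by Fatou's lemma, and it has current mass $\hat m$ by \eqref{eq:twosided}. By Proposition \ref{prop:unique}, it does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuum}]
We apply Proposition \ref{prop:exist} to the solutions $w_*$ with $m=\hat m\,\ell(\Lambda)^{-\beta}$ and obtain $w_{\hat m}$. By Proposition \ref{prop:unique}, it is the only stable solution with $B\ge0$ and current mass $\hat m$. Since $K>0$, either $B>0$ everywhere or $B=0$, and the latter requires $\hat m=0$. The decay for $\hat m=0$ is contained in \eqref{eq:twosided}.

Let $w$ be any stable solution with current mass $\hat m\ge0$. If $\hat m>0$, then $B_-$ has compact support. If $\hat m=0$, then Lemma \ref{lem:decay} applies to $f=|B|$ and $w_1=w_2=w$. In both cases $|\sigma|B_-\in L^2(\R^4)$, so $B$ does not change sign by Lemma \ref{lem:sign} (iii). This proves (i).

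Part (ii) follows from Lemma \ref{lem:sign} (i), Lemma \ref{lem:scalar} and part (i). Both statements in (iii) are cases of Proposition \ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ladder}]
Let $w=w_{\hat m}$ and put $s_1(q)=|\sigma(q_+)|$, $s_2(q)=|\sigma(q_-)|$ and $u=s_1s_2$. Since $\kappa$ is translation invariant, $s_1$ and $s_2$ satisfy \eqref{eq:form}. The matrix $S/|\sigma|$ is unitary, and so is $\gamma\cdot e$ for every unit vector $e$. Diagonalizing $D(p,q)$, we obtain the pointwise bound
$$\|\cK_P\Gamma\|_{\mathrm{HS}}\le K\big(u\,\|\Gamma\|_{\mathrm{HS}}\big).$$
Lemma \ref{lem:mixed} gives $\|\cK_P\|\le1$. If $\Gamma$ is an eigenvector with an eigenvalue of modulus $1$, then the same lemma with $f=\|\Gamma\|_{\mathrm{HS}}$ shows that $s_1/s_2$ is constant. By \eqref{eq:theta}, $|q|\,|\sigma(q)|\to1$ at infinity, so the constant is $1$. Then $|\sigma|$ is positive, has period $P$ and tends to $0$, which forces $P=0$.

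Now let $w$ be any solution, and let $\gamma_5$ be a selfadjoint unitary anticommuting with $\gamma_1,\dots,\gamma_4$. Then $S\gamma_5S=|\sigma|^2\gamma_5$, and hence $\cK_0(\gamma_5E)=\gamma_5K(|\sigma|^2E)$ for scalar functions $E$. On this subspace $\cK_0$ is unitarily equivalent to $F_{|\sigma|}$. So $\|\cK_0\|\le1$ implies that $w$ is stable, and Theorem \ref{thm:continuum} (i) completes the proof.
\end{proof}

\appendix

\section{The angular integrals}\label{app}

The proof of Lemma \ref{lem:kernels} rests on two classical identities. Let $x,y>0$, let $\phi$ be the angle between $e_1$ and $\omega$, and put $r=|k|$. Then $r^2=x^2+y^2-2xy\cos\phi$, and $d\omega=4\pi\sin^2\phi\,d\phi$ on functions of $\phi$. We have
\begin{equation}\label{eq:identities}
\int_{S^3}\frac{d\omega}{r^2}=\frac{2\pi^2}{\max(x,y)^2},\qquad\int_{S^3}\frac{e_1\cdot M\omega}{r^2}\,d\omega=0.
\end{equation}
The first is Newton's theorem in $\R^4$. For the second, note that $(k\cdot e_1)(k\cdot\omega)=r^2\cos\phi-xy\sin^2\phi$, and therefore
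$$\frac{e_1\cdot M\omega}{r^2}\,\sin^2\phi=\frac{\cos\phi\,\sin^2\phi}{r^2}-\frac{2xy\sin^4\phi}{3r^4}=\frac13\,\frac{d}{d\phi}\Big(\frac{\sin^3\phi}{r^2}\Big).$$

\begin{proof}[Proof of Lemma \ref{lem:kernels}]
For bounded $X$, the claims hold because $\kappa$ is continuous and positive. Let $X=\max(x,y)$ be large and put $z=\min(x,y)$. By continuity we may assume $z>0$. In view of \eqref{eq:identities}, $|e_1\cdot M\omega|\le1$ and (AF), it suffices to show that
\begin{equation}\label{eq:error}
\int_{S^3}\frac{|\alpha(r)-\alpha(X)|}{r^2}\,d\omega\le C\,\frac{z}{X^3\log^2X}.
\end{equation}
If $z\le X/2$, then $|r-X|\le z$, and \eqref{eq:error} follows from the bound on $\alpha'$.

If $z\ge X/2$, then $C^{-1}X\phi\le r\le2X$. Where $r\ge\sqrt X$, the bound on $\alpha'$ gives
$$|\alpha(r)-\alpha(X)|\le C\,\frac{|\log(r/X)|}{\log^2X}\le C\,\frac{1+|\log\phi|}{\log^2X}.$$
Since $r^{-2}d\omega\le CX^{-2}d\phi$, this region contributes at most $CX^{-2}\log^{-2}X$. Where $r<\sqrt X$ we have $\phi\le CX^{-1/2}$, and since $\alpha$ is bounded, this region contributes at most $CX^{-5/2}$. This proves \eqref{eq:error}.
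\end{proof}

\end{document}
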